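\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mi}{\mathbf{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the existence of invariant Cantor manifolds for the derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: We study the derivative nonlinear Schr\"odinger equation
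$$\mi u_t+u_{xx}+\mi\big(f(x,u,\bar u)\big)_x=0,\qquad x\in\T:=\R/2\pi\Z,$$
where $f=\mu|u|^2u+\cdots$ is analytic, Hamiltonian, and may depend on $x$. Gao and Liu showed that it has Cantor manifolds of small, smooth quasi-periodic solutions. We give a short self-contained proof of their theorem. The perturbation is measured only by the supremum of the Hamiltonian function on a union of $\ell^1$ balls, so that the iteration takes the form of the classical finite dimensional one.

\section{Introduction and Main Results}

Our subject is the derivative nonlinear Schr\"odinger equation on the circle,
\begin{equation}\label{eq}
\mi u_t+u_{xx}+\mi\big(f(x,u,\bar u)\big)_x=0,\qquad x\in\T,
\end{equation}
with the nonlinearity
$$f(x,u,\bar u)=\mu|u|^2u+\frac{\partial F_{\geq5}}{\partial\bar u}(x,u,\bar u),\qquad \mu\in\R\setminus\{0\}.$$
Here $F_{\geq5}$ is real analytic and vanishes to order at least five at $u=0$. We fix $0<a\leq1$ so small that $F_{\geq5}$, with $u$ and $\bar u$ treated as independent variables, is holomorphic near the set $|\im x|\leq2a$, $|u|,|\bar u|\leq a$.

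We look for solutions of mean zero, $u=\sum_{j\in\bar\Z}u_j\phi_j$, where $\bar\Z=\Z\setminus\{0\}$ and $\phi_j=e^{\mi jx}/\sqrt{2\pi}$. Then \eqref{eq} is the Hamiltonian system $\dot u_j=-\mi j\,\partial H/\partial\bar u_j$ with
\begin{equation}\label{ham}
H=\sum_{j\in\bar\Z}j|u_j|^2+H_4+H_5,\qquad H_4=\frac\mu2\int_\T|u|^4dx,\qquad H_5=\int_\T F_{\geq5}(x,u,\bar u)\,dx.
\end{equation}
As phase space we take
$$\cP=\Big\{u:\ \|u\|_\cP=\sum_{j\in\bar\Z}e^{a|j|}|u_j|<\infty\Big\}.$$
It embeds continuously in $H^2_0(\T)$, in all other Sobolev spaces, and in their analytic versions on strips narrower than $a$. The result below therefore holds in each of these spaces as well.

We use the terminology of Kuksin and P\"oschel \cite{KP96}. For $J=\{j_1<\dots<j_n\}\subset\bar\Z$ let $E_J$ be the space of functions $q=q_1\phi_{j_1}+\dots+q_n\phi_{j_n}$, and let $\Psi_0:E_J\to\cP$ be the inclusion. For $I\in\mathbb P^n=(0,\infty)^n$ and $\cC\subset\mathbb P^n$ put
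$$\cT_J(I)=\{q\in E_J:|q_b|^2=I_b,\ 1\leq b\leq n\},\qquad \cT_J[\cC]=\bigcup_{I\in\cC}\cT_J(I).$$
The following is the main theorem of Gao and Liu \cite{GL}, with explicit exponents added.

\begin{thm}\label{main}
Let $n\geq2$, and suppose that $2n-1$ does not divide $j_1+\dots+j_n$. If $n=2$, suppose also that $j_1j_2<0$. Then one can find
\begin{itemize}
\item[(1)] a Cantor set $\cC\subset\mathbb P^n$ of full density at the origin,
\item[(2)] a Lipschitz embedding $\Psi:\cT_J[\cC]\to\cP$ which is a higher order perturbation of $\Psi_0$: on $\{|q|\leq\tau\}$ the map $\Psi-\Psi_0$ has size $O(\tau^{9/8})$ and Lipschitz constant $O(\tau^{1/8})$,
\end{itemize}
with the following properties. For each $I\in\cC$, $\Psi$ is smooth on $\cT_J(I)$ and maps it onto an invariant torus of \eqref{eq}, on which the flow is linear with diophantine frequencies. The tangent space at the origin of the Cantor manifold $\mathcal E_J=\Psi(\cT_J[\cC])$ is $E_J$.
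\end{thm}

The sign condition for $n=2$ can in fact be dropped; see Remark \ref{sign}.

KAM theory for partial differential equations began with Kuksin \cite{K87} and Wayne \cite{W}, and Cantor manifolds of the above kind first appeared in \cite{KP96}. These works concern bounded perturbations. For unbounded ones, Kuksin \cite{K97,K98} allowed the normal frequencies to depend on the angles and solved the resulting homological equations with variable coefficients; see also \cite{KdV}. Equation \eqref{eq} is the limiting case that his estimate misses. That case was treated by Liu and Yuan \cite{LY10,LY11}, who then handled \eqref{eq} for gauge invariant $f$ independent of $x$, using conservation of momentum \cite{LY14}. Gao and Liu \cite{GL} removed these restrictions by combining the Liu--Yuan estimate with the momentum majorant norms of Berti, Biasco and Procesi \cite{BBP}. For Nash--Moser methods, which reach quasi-linear equations, see \cite{BBM,FP}. More recent work on derivative Schr\"odinger equations with external parameters and conserved momentum concerns the stability of tori \cite{HXY} and almost periodic solutions \cite{WY}.

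The proof in \cite{GL} controls the unbounded vector field of the perturbation throughout the iteration. We do not. The function $H_4+H_5$ is bounded on small balls of $\ell^1$, and the derivative in \eqref{eq} sits entirely in the factor $j$ of the symplectic structure. A bounded holomorphic function on an $\ell^1$ ball has uniformly bounded second order Taylor coefficients, and the homological equation gains exactly the factor $j$. The generating Hamiltonian thus has a bounded vector field, and the new perturbation is estimated by composing a bounded function with its flow. The decay in momentum that this requires is built into the shape of the domain, a union of $\ell^1$ balls with weights $e^{\kappa j}$, and so it survives composition automatically.

As a result we need no majorant norms, no commutator or Lie series estimates, and no Lipschitz norms in the iteration. Each step imposes finitely many nonresonance conditions, all of one kind, and the terms $z_{-j}\bar z_j$ coming from the double eigenvalues need no equation, threshold or measure estimate of their own. The nondegeneracy of the frequencies reduces to one linear identity. We quote no KAM theorem and no small divisor lemma.

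Several ideas are borrowed. The angle dependent normal form and the integrating factor are Kuksin's. Separating low from high modes, and bounding the integrating factor by reality on shrinking strips, is due to Liu and Yuan; Lemma \ref{scalar} is a simple form of their estimate. Leaving terms of large momentum in the perturbation comes from \cite{BBP,GL}. The use of $\ell^1$ together with the supremum of the coefficients is familiar from Birkhoff normal forms \cite{FG,BG}. Norms on coefficients like \eqref{jetnorm}, including the one weighted by the largest index, appear in \cite{HXY}. The iteration, with complex neighborhoods of the parameters, is modelled on P\"oschel's lecture \cite{P}, and the gluing of dyadic shells follows \cite{KP96}.

The paper is arranged as follows. Section 2 sets up the domains and states a KAM theorem, from which Theorem \ref{main} is deduced in Section 3. The KAM theorem is proved in Sections 4--7. Section 8 contains two elementary lemmas, on Taylor coefficients and on flows, which depend only on the notation of Section 2.

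\section{A KAM Theorem}

From now on $u_j$ and $\bar u_j$ are independent complex variables. For $\alpha=(j,\pm)$ let $u_\alpha$ be $u_j$ or $\bar u_j$ according to the sign, and put $p_\alpha=\pm j$, $\bar\alpha=(j,\mp)$. Let $\bar\ell$ be the Banach space of sequences with $\sum e^{2a|p_\alpha|}|u_\alpha|<\infty$. Let $\ell$ be the same space with $j$ restricted to $\Z_*=\bar\Z\setminus J$; its elements are denoted by $z$. Holomorphy always refers to these spaces, but all estimates are made in the weaker norms
$$\|u\|_\kappa=\sum_\alpha e^{\kappa p_\alpha}|u_\alpha|,\qquad|\kappa|\leq2a .$$
On the line $\im x=-\kappa$, both $\sum u_j\phi_j$ and $\sum\bar u_j\phi_{-j}$ are bounded by $\|u\|_\kappa$. Expand $F_{\geq5}$ in homogeneous polynomials, and move the contour of integration to this line in each term. We find that $H$ extends holomorphically to the set of $u\in\bar\ell$ with $\|u\|_\kappa<a/2$ for some $\kappa$, and that for such $\kappa$
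\begin{equation}\label{Hbound}
|H_4(u)|\leq C\|u\|_\kappa^4,\qquad|H_5(u)|\leq C\|u\|_\kappa^5 .
\end{equation}

Vectors in $\C^n$ carry the maximum norm, while $|k|$ and $|l|$ denote $\ell^1$ norms of integer vectors. Let $\T^n_s=\{\theta\in\C^n/2\pi\Z^n:|\im\theta|<s\}$. For $0<s\leq a$ define
$$D_\kappa(s,r)=\{(\theta,y,z)\in\T^n_s\times\C^n\times\ell:\ |y|<r^2,\ \|z\|_\kappa<r\},\qquad D(s,r)=\bigcup_{|\kappa|\leq a+s}D_\kappa(s,r).$$
We write $|\cdot|_s$ and $|\cdot|_{s,r}$ for the supremum over $\T^n_s$ and over $D(s,r)$. Functions also depend holomorphically on a parameter $\xi\in\C^n$, and all bounds are uniform in $\xi$. A point is real if $\theta,y,\xi$ are real and $z_{\bar\alpha}=\overline{z_\alpha}$. A map is real if it takes real points to real points.

The symplectic form is $\varpi=\sum_{j\in\bar\Z}\frac\mi j\,du_j\wedge d\bar u_j$ on $\bar\ell$, and $\varpi=d\theta\wedge dy+\sum_{j\in\Z_*}\frac\mi j\,dz_j\wedge d\bar z_j$ on $D(s,r)$. Thus
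$$X_F=\big(\partial_yF,\ -\partial_\theta F,\ (-\mi p_\alpha\,\partial F/\partial z_{\bar\alpha})_\alpha\big),\qquad\{G,F\}=dG[X_F].$$

A \emph{jet} is a function $G=\sum_mG_m(\theta)\,m$, where $m$ runs through the monomials in the following table.
$$\begin{array}{l|cccc}
m&1&y_b&z_\alpha&z_\alpha z_\beta\\\hline
\text{degree }d(m)&0&2&1&2\\
\text{momentum }p(m)&0&0&p_\alpha&p_\alpha+p_\beta\\
\text{height }w(m)&1&1&|p_\alpha|&\max\{|p_\alpha|,|p_\beta|\}
\end{array}$$
The jet of a holomorphic function is the part of its Taylor series at $y=z=0$ made of these monomials. We put
\begin{equation}\label{jetnorm}
[G]_{s,r}=\sup_m\,r^{d(m)}e^{(a+s)|p(m)|}|G_m|_s,\qquad[G]^*_{s,r}=\sup_m\,w(m)\,r^{d(m)}e^{(a+s)|p(m)|}|G_m|_s .
\end{equation}
By Lemma \ref{taylor}, $[\,\cdot\,]_{s,r}$ is equivalent to $|\cdot|_{s,r}$ on jets. By Lemma \ref{flow}, $[\,\cdot\,]^*_{s,r}$ controls their flows.

A \emph{normal form} is a function
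$$N=\omega\cdot y+\sum_{j\in\Z_*}\frac{\Omega_j(\theta)}j\,z_j\bar z_j,\qquad|\Omega_j|_s\leq Cj^2 .$$
It is holomorphic, though unbounded, on $D(s,r)$. Let $\Lambda_m$ be the sum of $\pm\Omega_j$ over the factors $z_{(j,\pm)}$ of $m$, and let $\partial_\omega=\omega\cdot\partial_\theta$. For a jet $F$, direct differentiation gives
\begin{equation}\label{bracket}
\{N,F\}=-\sum_m\big((\partial_\omega-\mi\Lambda_m)F_m\big)\,m+\sum_{j\in\Z_*}\frac1j\Big(\sum_{b=1}^nF_{y_b}\partial_{\theta_b}\Omega_j\Big)z_j\bar z_j .
\end{equation}

The only small parameter is $\rho$, the size of the actions. For $\nu\geq0$ we set
\begin{equation}\label{param}
\begin{gathered}
\eps_0=\rho^{1/8},\quad\eps_{\nu+1}=\eps_\nu^{6/5},\quad r_0=\rho^{2/3},\quad r_{\nu+1}=\eps_\nu^{1/4}r_\nu,\quad M_\nu=\rho\,\eps_\nu r_\nu^2,\quad h_\nu=\eps_\nu^{1/10},\\
L_\nu=|\ln\eps_\nu|,\quad s_\nu=1/L_\nu,\quad K_\nu=L_0L_\nu^2,\quad\gamma_\nu=K_\nu^{-n-3}.
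\end{gathered}
\end{equation}
Constants $C,c>0$ are independent of $\rho$, of $\nu$ and of all indices, and $\rho$ is always assumed small. Since $K_\nu\leq L_\nu^3$, any fixed positive power of $\eps_\nu$ absorbs any fixed power of $K_\nu$, uniformly in $\nu$. We use this without comment.

For a compact set $\cO_\nu\subset\R^n$, let $\cU_\nu$ be its open $h_\nu$-neighborhood in $\C^n$. By the Schwarz lemma, a holomorphic function $g$ on $\cU_\nu$ satisfies
\begin{equation}\label{schwarz}
|g(\xi)-g(\xi')|\leq2h_\nu^{-1}|\xi-\xi'|\,\sup|g|,\qquad\xi\in\cU_\nu,\ \xi'\in\cO_\nu .
\end{equation}

Finally, a \emph{chart} is a real holomorphic map $\Xi:D(s,r)\times\cU_\nu\to\bar\ell$ which, for each $\xi$, preserves $\varpi$, has invertible differential, and satisfies
\begin{equation}\label{chart}
\|\Xi\|_\kappa\leq C_*\rho^{1/2}\quad\text{on }D_\kappa(s,r),\qquad|\kappa|\leq a+s .
\end{equation}
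Here $C_*$ is a fixed constant.

\begin{thm}\label{kam}
Let $\cO_0\subset[0,1]^n$ be compact, and let $\Xi_0$ be a chart on $D(s_0,r_0)\times\cU_0$ with $H\circ\Xi_0=e_0(\xi)+N_0+P_0$. Assume the following.
\begin{itemize}
\item[(A)] $N_0$ is a normal form with frequencies $\omega_{0,b}=j_b^2+\rho\,\omega'_b(\xi)$ and $\Omega_{0,j}=j^2+\rho j\,\Omega'(\xi)$, where $\omega_b'$ and $\Omega'$ are real linear forms independent of $\rho$.
\item[(B)] For $k\in\Z^n$ and $l\in\Z^{\Z_*}$ with $|l|\leq2$, write $k\cdot\omega_0+l\cdot\Omega_0=A+\rho\,v\cdot\xi$ with $A\in\Z$, $v\in\R^n$. Then
$$|k|+\sum_j|jl_j|\leq C(|A|+|v|).$$
\item[(C)] $P_0$ is real and $|P_0|_{s_0,r_0}\leq M_0$.
\end{itemize}
If $\rho$ is small enough, there are a compact set $\cO_\infty\subset\cO_0$ and maps $U:\T^n\times\cO_\infty\to\cP$, $\omega_\infty:\cO_\infty\to\R^n$ such that
\begin{itemize}
\item[(1)] $\cO_0\setminus\cO_\infty$ has measure at most $C/K_0$;
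\item[(2)] $U$ is smooth in $\theta$, and $U-\Xi_0(\cdot,0,0;\cdot)$ has supremum and Lipschitz constant at most $\rho^{1/2}\eps_0^{3/4}$;
\item[(3)] $\omega_\infty(\xi)$ is diophantine, and $t\mapsto U(\theta+\omega_\infty(\xi)t,\xi)$ solves \eqref{eq} for all $(\theta,\xi)\in\T^n\times\cO_\infty$.
\end{itemize}
\end{thm}

\section{Proof of Theorem \ref{main}}

\subsection{Birkhoff normal form}

Put $C_J=\max|j_b|$ and
$$\cO_0=\Big\{\xi\in\R^n:\ \min_b\xi_b\geq2h_0,\quad\tfrac12+h_0\leq\max_b\xi_b\leq1\Big\}.$$
Define action-angle coordinates $u=\iota(\theta,y,z;\xi)$ by
$$u_{(j_b,\pm)}=\sqrt{\rho\xi_b+j_by_b}\;e^{\mp\mi\theta_b},\qquad u_{(j,\pm)}=z_{(j,\pm)}\quad(j\in\Z_*).$$
If $\xi\in\cU_0$ and $|y|<r'^2:=\rho h_0/C_J$, the radicands have positive real part. So $\iota$ is a chart on $D(a,r')\times\cU_0$, with $C_*$ depending only on $J$.

\begin{lem}\label{birkhoff}
There is a chart $\Xi_0$ on $D(s_0,r_0)\times\cU_0$ which satisfies (A) and (C), with
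\begin{equation}\label{freq}
\omega_{0,b}=j_b^2+\frac{\mu\rho}{2\pi}\,j_b\Big(2\sum_{b'}\xi_{b'}-\xi_b\Big),\qquad\Omega_{0,j}=j^2+\frac{\mu\rho}{\pi}\,j\sum_{b'}\xi_{b'} .
\end{equation}
Moreover $\|\Xi_0-\iota\|_\kappa\leq C\rho^{7/6}$ on $D_\kappa(s_0,r_0)$ for $|\kappa|\leq a+s_0$.
\end{lem}

\begin{proof}
Up to a function of $\xi$ we have $H\circ\iota=N+P$, where $N$ is the normal form with $\omega_b=j_b^2$, $\Omega_j=j^2$, and $P=(H_4+H_5)\circ\iota$. Let $R$ be the jet of $H_4\circ\iota$, and let $r=4r_0$. By \eqref{Hbound} and Lemma \ref{taylor},
$$|P|_{a,r}+[R]_{a,r}\leq C\rho^2,\qquad|P-R|_{a,r}\leq C\rho^2(r/r')^3+C\rho^{5/2}\leq C\rho^{5/2}h_0^{-3/2}.$$

Now $H_4=\frac\mu{4\pi}\sum u_{i_1}\bar u_{i_2}u_{i_3}\bar u_{i_4}$, summed over $i_1-i_2+i_3-i_4=0$. A summand contributes to $R$ only if at least two of its indices lie in $J$. It then contributes multiples of $e^{\mi k\cdot\theta}m$ with $|k|\leq4$, $|p(m)|\leq4C_J$ and
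$$\Lambda_m-k\cdot\omega=i_1^2-i_2^2+i_3^2-i_4^2=2(i_1-i_2)(i_1-i_4)=:\Delta .$$
If $\Delta\neq0$, any two of the indices differ by at most $|i_1-i_2|+|i_1-i_4|\leq|\Delta|$. Since one of them is in $J$, this gives $w(m)\leq C|\Delta|$.

Let $F$ be the sum of the terms of $R$ with $\Delta\neq0$, each divided by $-\mi\Delta$. Then $F$ is real and $[F]^*_{a,r}\leq C\rho^2\leq C\rho^{2/3}r^2$. By \eqref{bracket}, $\{N,F\}+R=\hat N$, where $\hat N$ collects the terms with $\Delta=0$. That is, $\hat N$ is the jet of
$$\frac\mu{4\pi}\Big(2\Big(\sum|u_j|^2\Big)^2-\sum|u_j|^4\Big).$$
Hence $N+\hat N$ is, up to a function of $\xi$, the normal form with frequencies \eqref{freq}.

Apply Lemma \ref{flow} with $s=a$, $\sigma=a/4$, $K$ a constant and $\delta=C\rho^{2/3}$, and put $\Xi_0=\iota\circ\Phi$. Part (i) shows that $\Xi_0$ is a chart and gives the bound on $\Xi_0-\iota$. By part (ii), $(N+P)\circ\Phi=N+\hat N+P_0$ with
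$$|P_0|_{s_0,r_0}\leq C\rho^{5/2}h_0^{-3/2}+C\rho^{2/3}\rho^2\leq\rho^{59/24}=M_0 ,$$
because $h_0=\rho^{1/80}$.
\end{proof}

\subsection{Applying the KAM theorem}

\begin{lem}\label{nondeg}
Under the hypotheses of Theorem \ref{main}, the frequencies \eqref{freq} satisfy (B).
\end{lem}

\begin{proof}
Let $\|l\|=\sum|jl_j|$ and $S=\sum j_b$, and put
$$t=\frac2{2n-1}\sum_jjl_j,\qquad\zeta_b=k_bj_b+t,\qquad Q=\sum_jj^2l_j-tS .$$
After removing the factor $\mu/2\pi$ from $v$, both $A$ and $v$ are integral, and
$$A=Q+\sum_bj_b\zeta_b,\qquad v_b=2\sum_{b'}\zeta_{b'}-\zeta_b .$$
The map $\zeta\mapsto v$ is invertible, so $|Q|+|\zeta|\leq C(|A|+|v|)$.

Let $e_j$ denote the unit vectors. If $l=e_i-e_j$ with $i\neq j$, then
$$Q=(i-j)\Big(i+j-\frac{2S}{2n-1}\Big).$$
Both factors have modulus at least $1/(2n-1)$, since $2n-1\nmid S$. Hence $Q\neq0$ and $\|l\|\leq C(1+|Q|)$. For every other $l$ the nonzero entries have the same sign, so $|Q|\geq\frac12\|l\|^2-C\|l\|$, and again $\|l\|\leq C(1+|Q|)$. Since $|k|\leq n(|\zeta|+|t|)$, we obtain
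$$|k|+\|l\|\leq C(1+|A|+|v|).$$

As $A$ and $v$ are integral, it remains to show that $A=0$, $v=0$ forces $(k,l)=0$. In this case $Q=0$ and $k_bj_b=-t$ for all $b$. If $l=0$, then $t=0$ and $k=0$. Otherwise $l$ is not of the form $e_i-e_j$, so we may assume $l\geq0$. Then $tS=\sum j^2l_j>0$, so $t$ and all $k_b$ are nonzero. Moreover $\sum j^2l_j\geq\frac12(\sum jl_j)^2$, and dividing by $t^2$ gives
\begin{equation}\label{contra}
\frac{(2n-1)^2}8\leq\frac St=-\sum_{b=1}^n\frac1{k_b}.
\end{equation}
For $n\geq3$ the left side exceeds $n$, which is impossible. For $n=2$ and $j_1j_2<0$ we have $k_1k_2<0$, so the right side is less than $1$, while the left side is $9/8$.
\end{proof}

\begin{rem}\label{sign}
The condition $j_1j_2<0$ is used only in the last sentence, and it can be omitted. Indeed, for $n=2$ inequality \eqref{contra} forces $J=\{t,t/q\}$ with an integer $2\leq q\leq8$. If $l=e_j$, then $j^2=9t^2/4>tS$, contrary to $Q=0$. If $l=e_i+e_j$, then $i+j=3t/2$ and $(i-j)^2=t^2(8-q)/(4q)$, so $q$ is $4$ or $8$. For $q=4$, one of $i,j$ equals $t\in J$. For $q=8$, $S=9t/8$ is divisible by $3$. Both are excluded.
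\end{rem}

Theorem \ref{kam} now applies for every small $\rho$. At a further cost $h_0$ in measure, shrink $\cO_\infty$ to a compact set of points with irrational coordinates, and discard the countably many points which are not condensation points. Then $\cO_\infty=\cO_\infty(\rho)$ is a Cantor set. Let $\cC$ be the union of the sets $\rho\,\cO_\infty(\rho)$ over all small $\rho$ of the form $2^{-i}$. The proportion of the shell $\{I\in\mathbb P^n:\rho/2<|I|\leq\rho\}$ missed by $\cC$ is $O(h_0+1/K_0)$, which tends to zero with $\rho$. So $\cC$ has full density at the origin.

For $q=\iota(\theta,0,0;\xi)\in\cT_J(\rho\xi)$ define $\Psi(q)=U(\theta,\xi)$, and let $g=\Psi-\Psi_0$. By Theorem \ref{kam}(2), Lemma \ref{birkhoff}, Cauchy's estimate and \eqref{schwarz}, the supremum of $g$ over one shell, and its Lipschitz constant in $(\theta,\xi)$, are at most
$$2\rho^{1/2}\eps_0^{3/4}=2\rho^{1/2+3/32}.$$
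Within a shell $\rho h_0\leq|q_b|^2\leq\rho$, so $q\mapsto(\theta,\xi)$ has Lipschitz constant at most $C(\rho h_0)^{-1/2}$. If $q$ lies in the shell of size $\rho$ and $q'$ in a smaller one, then $|q-q'|\geq c\rho^{1/2}h_0$ by the choice of $\cO_0$. In both cases
$$\|g(q)-g(q')\|_\cP\leq C\eps_0^{3/4}h_0^{-1}|q-q'|\leq\rho^{1/16}|q-q'| .$$
Since $|q|$ is comparable to $\rho^{1/2}$, the estimates in Theorem \ref{main}(2) follow. They show that $\Psi$, and even its projection to $E_J$, is bi-Lipschitz. Smoothness and invariance of the tori come from Theorem \ref{kam}. Finally, $\Psi(q)=q+o(|q|)$ and $\cT_J[\cC]$ has full density at the origin of $E_J$, so the tangent space of $\mathcal E_J$ there is $E_J$. This proves Theorem \ref{main}.\qed

\section{The Homological Equations}

\subsection{The inductive assumptions}

Sections 4 and 5 describe one step of the proof of Theorem \ref{kam}. A bar over $\Omega$, $\Lambda$ or $R$ denotes the mean over $\T^n$. Suppose that $\cO_0\supset\dots\supset\cO_\nu$ and a chart $\Xi_\nu$ on $D(s_\nu,r_\nu)\times\cU_\nu$ have been constructed, with these properties.
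\begin{itemize}
\item[(I$_\nu$)] $H\circ\Xi_\nu=e_\nu(\xi)+N_\nu+P_\nu$, where $P_\nu$ is real and $|P_\nu|_{s_\nu,r_\nu}\leq M_\nu$.
\item[(II$_\nu$)] $N_\nu$ is a normal form with frequencies $\omega_\nu=\omega_0+\sum_{\nu'<\nu}\hat\omega_{\nu'}$ and $\Omega_\nu=\Omega_0+\sum_{\nu'<\nu}\hat\Omega_{\nu'}$. The corrections are real, $\hat\Omega_{\nu',j}$ is a trigonometric polynomial in $\theta$ of degree at most $K_{\nu'}$, and
$$|\hat\omega_{\nu'}|,\ |\hat\Omega_{\nu',j}/j|\leq\rho\,\eps_{\nu'}^{9/10}\qquad\text{on }\T^n_{s_{\nu'+1}}\times\cU_{\nu'+1}.$$
\end{itemize}
The parameter sets are always defined by the same rule: $\cO_{\nu+1}$ consists of the $\xi\in\cO_\nu$ for which
\begin{equation}\label{mel}
|k\cdot\omega_\nu+l\cdot\bar\Omega_\nu|\geq2\rho\gamma_\nu\quad\text{whenever }(k,l)\neq0,\ |k|\leq K_\nu,\ |l|\leq2,\ \operatorname{supp}l\subset[-K_\nu,K_\nu].
\end{equation}
We omit the index $\nu$, write $+$ for $\nu+1$, and put $\sigma=s/30$, so that $s_+=s-5\sigma$.

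By (A) and (II$_\nu$), on $\T^n_s\times\cU$ we have
\begin{equation}\label{size}
|\omega_b-j_b^2|\leq C\rho,\qquad|\Omega_j-j^2|\leq C\rho|j| .
\end{equation}
So each divisor in \eqref{mel} is within $C\rho K$ of a fixed integer on $\cU$. Since $h_+/h=\eps^{1/50}$, \eqref{schwarz} shows that
\begin{equation}\label{melc}
|k\cdot\omega+l\cdot\bar\Omega|\geq\rho\gamma\quad\text{on }\cU_+,\quad\text{for $(k,l)$ as in \eqref{mel}.}
\end{equation}
The same holds for the earlier steps, and $|\omega-\omega_{\nu'}|\leq2\rho\eps_{\nu'}^{9/10}$. Therefore
\begin{equation}\label{dio}
|k\cdot\omega|\geq\tfrac12\rho\gamma_{\nu'}\quad\text{on }\cU,\qquad0<|k|\leq K_{\nu'},\quad\nu'<\nu .
\end{equation}

Let $\Gamma_K$ be the truncation of Fourier series to $|k|\leq K$. Each Fourier term of a holomorphic function $g$ is bounded by $|g|_s$ on $\T^n_s$, and by $e^{-|k|\sigma}|g|_s$ on $\T^n_{s-\sigma}$. As $K\sigma=L_0L/30$, this gives
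\begin{equation}\label{trunc}
|\Gamma_Kg|_s\leq CK^n|g|_s,\qquad|g-\Gamma_Kg|_{s-\sigma}\leq C\sigma^{-n}e^{-K\sigma/2}|g|_s\leq\eps^2|g|_s ,
\end{equation}
and likewise with $s-\sigma$ in place of $s$.

\subsection{Solving the homological equations}

In view of \eqref{bracket}, we have to invert $\partial_\omega-\mi\Lambda_m$ approximately, with a gain of $w(m)$. Call the monomials $z_j\bar z_j$ \emph{diagonal}. From here to the end of Section 5, $\xi\in\cU_+$.

\begin{lem}\label{scalar}
Let $m$ be a non-diagonal monomial with $|p(m)|\leq K$. Let $g$ be holomorphic on $\T^n_s$, with mean zero if $m$ is $1$ or $y_b$. Then there is a holomorphic function $\varphi$ with
$$w(m)|\varphi|_{s-\sigma}\leq\rho^{-1}\eps^{-1/20}|g|_s,\qquad|(\partial_\omega-\mi\Lambda_m)\varphi-g|_{s-\sigma}\leq\eps|g|_s .$$
\end{lem}

\begin{proof}
Write $w=w(m)$ and $\Lambda=\Lambda_m$.

\emph{Case $w>K$.} Since $|p(m)|\leq K$, the monomial $m$ is $z_iz_j$, $\bar z_i\bar z_j$, or $z_i\bar z_j$ with $i\neq\pm j$. In each case the integer $\pm i^2\pm j^2$ corresponding to $\Lambda$ has modulus at least $w$. So $|\Lambda|\geq w/2$ on $\T^n_s$, by \eqref{size}. Define
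$$g_0=g,\qquad\varphi_q=\mi g_q/\Lambda,\qquad g_{q+1}=-\partial_\omega\varphi_q,$$
so that $(\partial_\omega-\mi\Lambda)\varphi_q=g_q-g_{q+1}$. Let $q_*=\lceil L\rceil$, and shrink the strip by $\sigma/q_*$ at each stage. By Cauchy's estimate, the norm of $g_q$ is multiplied each time by at most
$$\frac{Cq_*}{\sigma w}\leq\frac C{L_0}\leq\frac1e .$$
Hence $\varphi=\sum_{q<q_*}\varphi_q$ satisfies $w|\varphi|_{s-\sigma}\leq4|g|_s$, and the error is $|g_{q_*}|_{s-\sigma}\leq\eps|g|_s$.

\emph{Case $w\leq K$.} Let $B$ be the trigonometric polynomial of mean zero with $\partial_\omega B=\Lambda-\bar\Lambda$. Treat each correction in (II$_\nu$) separately, using \eqref{dio}. On $\T^n_s\times\cU$ this yields
$$|B|+|\partial_\theta B|\leq CK\sum_{\nu'<\nu}K_{\nu'}^{n+1}\gamma_{\nu'}^{-1}\eps_{\nu'}^{9/10}\leq\eps_0^{1/2}K .$$
The function $B$ is real on $\T^n\times\cO_+$. So on $\T^n_s\times\cU_+$, by the mean value theorem and \eqref{schwarz},
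$$|\im B|\leq C\eps_0^{1/2}K(s+h_+/h)\leq C\eps_0^{1/2}L_0L\leq L/50 .$$
Thus $|e^{\pm\mi B}|_s\leq\eps^{-1/50}$. Put
$$\varphi=e^{\mi B}(\partial_\omega-\mi\bar\Lambda)^{-1}\Gamma_K(e^{-\mi B}g).$$
All divisors occurring here are covered by \eqref{melc}; for $m=1,y_b$ we have $B=0$ and the mode $k=0$ is absent. Hence $w|\varphi|_s\leq CK^{n+1}(\rho\gamma)^{-1}\eps^{-1/25}|g|_s$, which gives the first estimate. The second follows from \eqref{trunc}, since
$$(\partial_\omega-\mi\Lambda)\varphi-g=-e^{\mi B}(1-\Gamma_K)(e^{-\mi B}g).\qedhere$$
\end{proof}

Let $R$ be the jet of $P$, so that $[R]_{s,r}\leq4M$ by Lemma \ref{taylor}. Put $F_m=0$ if $m$ is diagonal or $|p(m)|>K$. Otherwise let $F_m$ be the function $\varphi$ of Lemma \ref{scalar} for $g=R_m$, or for $g=R_m-\bar R_m$ if $m=1,y_b$. The formulas for $\varphi$ are holomorphic in $\xi$ and commute with complex conjugation. So $F$ is a real jet, and
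\begin{equation}\label{Fbound}
[F]^*_{s-\sigma,r}\leq8\eps^{19/20}r^2 .
\end{equation}

\section{The New Hamiltonian}

\subsection{The new normal form}

Define
$$g_j=jR_{z_j\bar z_j}+\sum_bF_{y_b}\partial_{\theta_b}\Omega_j,\qquad\hat\Omega_j=\Gamma_Kg_j,\qquad\hat\omega_b=\bar R_{y_b},$$
$$\hat N=\bar R_1+\hat\omega\cdot y+\sum_j\frac{\hat\Omega_j}j\,z_j\bar z_j .$$
We have $|R_{y_b}|_s,|R_{z_j\bar z_j}|_s\leq4\rho\eps$. By \eqref{size} and Cauchy's estimate, $|\partial_\theta\Omega_j|_{s-\sigma}\leq C\rho L|j|$. So \eqref{Fbound} gives $|g_j|_{s-\sigma}\leq C\rho L\eps^{19/20}|j|$, and \eqref{trunc} gives
\begin{equation}\label{Nbound}
|\hat\omega|,\ |\hat\Omega_j/j|_{s-\sigma}\leq\rho\,\eps^{9/10},\qquad[\hat N]_{s-\sigma,r}\leq\eps^{-1/10}M .
\end{equation}
We put $e_++N_+=e+N+\hat N$.

\subsection{The new perturbation}

By \eqref{bracket}, $\{N,F\}+R=\hat N+\hat R$, where the coefficients of the jet $\hat R$ are of three kinds.
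\begin{itemize}
\item If $|p(m)|>K$, then $\hat R_m=R_m$. Passing from $s$ to $s-2\sigma$ in \eqref{jetnorm} gains a factor $e^{-2K\sigma}\leq\eps$.
\item If $m=z_j\bar z_j$, then $\hat R_m=(g_j-\Gamma_Kg_j)/j$, which is at most $\rho\eps^2$ on $\T^n_{s-2\sigma}$.
\item In all other cases $\hat R_m$ is, up to sign, the error in Lemma \ref{scalar}.
\end{itemize}
Hence $[\hat R]_{s-2\sigma,r}\leq C\eps M$. With \eqref{Nbound} and Lemma \ref{taylor}(i), this gives $|\{N,F\}|_{s-2\sigma,r}\leq C\eps^{-1/10}M$.

Apply Lemma \ref{flow} with $s-2\sigma$ in place of $s$ and with $\delta=8\eps^{19/20}$, noting that $K\delta\leq\eps^{9/10}$. We obtain a map $\Phi$ for which $(N+P)\circ\Phi=N+\hat N+P_+$ and
\begin{equation}\label{Pbound}
\begin{aligned}
|P_+|_{s_+,r_+}&\leq|\hat R|_{s_+,r_+}+|P-R|_{s_+,r_+}+C\eps^{9/10}\eps^{-1/10}M\\
&\leq C\big(\eps+\eps^{3/4}+\eps^{4/5}\big)M\leq\eps^{7/10}M=M_+ .
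\end{aligned}
\end{equation}
Here $P-R$ was estimated by Lemma \ref{taylor}(ii) with $\eta=\eps^{1/4}$.

\section{Iteration and Convergence}

\subsection{Iterative lemma}

\begin{lem}\label{iter}
For every $\nu\geq0$ there is a chart $\Xi_\nu$ satisfying (I$_\nu$) and (II$_\nu$), and for $|\kappa|\leq a$,
\begin{equation}\label{step}
\|\Xi_{\nu+1}-\Xi_\nu\|_\kappa\leq C\rho^{1/2}\eps_\nu^{9/10}\quad\text{on }D_\kappa(s_{\nu+1},r_{\nu+1})\times\cU_{\nu+1}.
\end{equation}
\end{lem}

\begin{proof}
For $\nu=0$ the two properties follow from (A) and (C). Given $\Xi_\nu$, put $\Xi_{\nu+1}=\Xi_\nu\circ\Phi$ with $\Phi$ as in Section 5. Lemma \ref{flow}(i) shows that this is a chart with the same constant $C_*$, and gives \eqref{step}. Properties (I$_{\nu+1}$) and (II$_{\nu+1}$) are \eqref{Pbound} and \eqref{Nbound}.
\end{proof}

\subsection{Convergence}

Let $\cO_\infty=\bigcap\cO_\nu$ and $U_\nu(\theta,\xi)=\Xi_\nu(\theta,0,0;\xi)$. The point $(\theta,0,0)$ lies in every $D_\kappa$, and $\|u\|_\cP\leq\|u\|_a+\|u\|_{-a}$. So \eqref{step} bounds $U_{\nu+1}-U_\nu$ in this norm on $\T^n_{s_{\nu+1}}\times\cU_{\nu+1}$. On $\T^n\times\cO_\infty$, a derivative of order $q$ in $\theta$ costs a factor $C_qL_\nu^q$, and the Lipschitz constant in $\xi$ costs $2/h_{\nu+1}=2\eps_\nu^{-3/25}$. Hence $U_\nu$ converges, with all its $\theta$-derivatives, to a map $U$ satisfying Theorem \ref{kam}(2).

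By (II$_\nu$), $\omega_\nu$ converges to a limit $\omega_\infty$. By \eqref{dio}, $|k\cdot\omega_\infty|\geq\frac12\rho K_\nu^{-n-3}$ for $0<|k|\leq K_\nu$ and all $\nu$. Since $K_{\nu+1}/K_\nu$ is constant, $\omega_\infty$ is diophantine.

To see that the limit solves the equation, fix $(\theta,\xi)\in\T^n\times\cO_\infty$. Give tangent vectors at $(\theta,0,0)$ the norm
$$|V|=\max\{|V^\theta|/s_\nu,\ |V^y|/r_\nu^2,\ \|V^z\|_0/r_\nu\}.$$
By \eqref{chart} and Cauchy's estimate, $\|d\Xi_\nu[V]\|_0\leq C|V|$. So $d\Xi_\nu$ extends to vectors with $V^z\in\ell^1$. The extension preserves $\varpi$, which is continuous in these norms. Take $V=X_{P_\nu}(\theta,0,0)$. Lemma \ref{taylor}(ii) gives
$$|V|\leq C\rho\eps_\nu\Big(L_\nu+\sum_j|j|e^{-a|j|}\Big)\to0 .$$
For every $W\in\C^{2n}\times\ell$, property (I$_\nu$) yields
$$dH(U_\nu)\big[d\Xi_\nu[W]\big]=\varpi\big((\omega_\nu,0,0)+V,\,W\big)=\varpi\big(\partial_{\omega_\nu}U_\nu+d\Xi_\nu[V],\,d\Xi_\nu[W]\big).$$
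Since $d\Xi_\nu$ is onto $\bar\ell$, it follows that $X_H(U_\nu)=\partial_{\omega_\nu}U_\nu+d\Xi_\nu[V]$. Each component of $X_H$ is continuous on a small ball of $\ell^1$. Letting $\nu\to\infty$ we get $X_H(U)=\partial_{\omega_\infty}U$, which proves Theorem \ref{kam}(3).

\section{Measure Estimate}

It remains to prove Theorem \ref{kam}(1).

\begin{lem}
The set $\cO_\nu\setminus\cO_{\nu+1}$ has measure at most $C/K_\nu$.
\end{lem}

\begin{proof}
Fix $(k,l)$ as in \eqref{mel}. With $A$ and $v$ from (B), the divisor is
$$\Delta(\xi)=A+\rho\big(v\cdot\xi+g(\xi)\big).$$
By (II$_\nu$), \eqref{schwarz} and (B), the supremum and the Lipschitz constant of $g$ on $\cO_\nu$ are at most
$$\eps_0^{1/2}\Big(|k|+\sum_j|jl_j|\Big)\leq C\eps_0^{1/2}(|A|+|v|).$$
If $|A|\geq|v|$, then $A$ is a nonzero integer and $|\Delta|\geq(1-C\rho)|A|\geq\frac12$, so nothing is removed. If $|A|<|v|$, then $|v|\geq c$ by (B). Choose $b$ with $|v_b|=|v|$. For $\xi,\xi'\in\cO_\nu$ on a line parallel to the $b$-th axis,
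$$|\Delta(\xi)-\Delta(\xi')|\geq\tfrac12\rho|v|\,|\xi-\xi'| .$$
By Fubini's theorem, the set where $|\Delta|<2\rho\gamma_\nu$ has measure at most $C\gamma_\nu$. There are at most $CK_\nu^{n+2}$ pairs $(k,l)$, and $\gamma_\nu=K_\nu^{-n-3}$.
\end{proof}

Since $K_\nu$ grows geometrically, the total measure removed is at most $C/K_0$. The proof of Theorem \ref{kam} is complete.\qed

\section{Appendix}

\begin{lem}\label{taylor}
(i) Every jet $G$ satisfies $|G|_{s,r}\leq(n+3)[G]_{s,r}$.

(ii) If $P$ is bounded and holomorphic on $D(s,r)$, with jet $R$, then
$$[R]_{s,r}\leq4|P|_{s,r},\qquad|P-R|_{s,\eta r}\leq2\eta^3|P|_{s,r}\quad(0<\eta\leq\tfrac12).$$
\end{lem}

\begin{proof}
(i) For $|\kappa|\leq a+s$ we have $e^{-(a+s)|p(m)|}\leq e^{\kappa p(m)}$, and on $D_\kappa(s,r)$
$$\sum_mr^{-d(m)}e^{\kappa p(m)}|m|\leq1+n+\|z\|_\kappa/r+\|z\|_\kappa^2/r^2\leq n+3 .$$

(ii) The polydisc $|z_\alpha|<\frac r2e^{-\kappa p_\alpha}$, $|z_\beta|<\frac r2e^{-\kappa p_\beta}$, $|y|<r^2$, with the other components of $z$ zero, lies in $D_\kappa(s,r)$. Cauchy's estimate gives $|R_m|_s\leq4r^{-d(m)}e^{\kappa p(m)}|P|_{s,r}$. Now choose $\kappa=\pm(a+s)$ with $\kappa p(m)\leq0$.

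For a point of $D(s,\eta r)$, the function $\lambda\mapsto P(\theta,\lambda^2y,\lambda z)$ is bounded by $|P|_{s,r}$ on $|\lambda|<1/\eta$. So its $d$-th Taylor coefficient is at most $\eta^d|P|_{s,r}$. The coefficients with $d\leq2$ add up to $R$, because finitely supported sequences are dense in $\ell$. Summing over $d\geq3$ gives the second estimate.
\end{proof}

\begin{lem}\label{flow}
Let $0<3\sigma<s\leq a$ and $K\geq1/\sigma$. Let $F$ be a real jet with $F_m=0$ for $|p(m)|>K$ and $[F]^*_{s,r}\leq\delta r^2$. If $K\delta$ is smaller than a constant depending on $n$, then the time-one map $\Phi$ of $X_F$ is real, holomorphic and symplectic on $D(s-3\sigma,r/4)$, with invertible differential. It has the following properties.
\begin{itemize}
\item[(i)] For $|\kappa|\leq a+s$, $\Phi$ maps $D_\kappa(s-3\sigma,r/4)$ into $D_\kappa(s,r)$, and there
$$|G\circ\Phi-G|\leq CK\delta\sup_{D_\kappa(s,r)}|G|$$
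for every holomorphic $G$. The same holds for $\bar\ell$-valued $G$, measured by $\|\cdot\|_\kappa$.
\item[(ii)] If $N$ is a normal form and $P$ is holomorphic on $D(s,r)$, then
$$\big|(N+P)\circ\Phi-N-\{N,F\}-P\big|_{s-3\sigma,r/4}\leq CK\delta\big(|P|_{s,r}+|\{N,F\}|_{s,r}\big).$$
\end{itemize}
\end{lem}

\begin{proof}
Write $X=X_F$. The component $X^\theta$ depends only on $\theta$, and $X^y$ is affine in $y$. The component $X^z$ is independent of $y$ and affine in $z$. Its constant part is finitely supported, and its matrix has entries at most $2\delta$, supported in the band $|p_\alpha-p_\beta|\leq K$. So $X$ is a holomorphic vector field with values in $\C^{2n}\times\ell$. Its flow $\Phi^t$ exists as long as $\theta$ stays in $\T^n_s$, and it is real, holomorphic and symplectic, with invertible differential.

Let $|V|_\kappa=\max\{|V^\theta|/\sigma,\ |V^y|/r^2,\ \|V^z\|_\kappa/r\}$. We claim that
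\begin{equation}\label{field}
|X|_\kappa\leq CK\delta\quad\text{on }D_\kappa(s-\sigma,r).
\end{equation}
Indeed $|X^\theta|\leq\delta$, and $|X^y|\leq C\delta r^2/\sigma$ by Lemma \ref{taylor}(i) and Cauchy's estimate. Since $|p_\alpha|\leq w(m)$ for $m=z_{\bar\alpha}z_\beta$, this monomial contributes to $e^{\kappa p_\alpha}|X^z_\alpha|$ at most
$$2\delta\,e^{\kappa p_\alpha-(a+s)|p_\beta-p_\alpha|}|z_\beta|\leq2\delta\,e^{\kappa p_\beta}|z_\beta| .$$
For each $\beta$ only $O(K)$ indices $\alpha$ occur. The $O(K)$ linear monomials contribute at most $\delta r$ each. This proves \eqref{field}.

By \eqref{field}, $\Phi^t$ maps $D_\kappa(s-3\sigma,r/4)$ into $D_\kappa(s-2\sigma,r/2)$ for $0\leq t\leq1$. The $|\cdot|_\kappa$-ball of radius $\frac12$ about any point of the latter set lies in $D_\kappa(s,r)$. So $|dG[X]|\leq CK\delta\sup|G|$ along the flow, by Cauchy's estimate. Integration gives (i), for each $\Phi^t$. Finally $N\circ\Phi-N=\int_0^1\{N,F\}\circ\Phi^t\,dt$, and (ii) follows by applying (i) to $\{N,F\}$ and to $P$.
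\end{proof}

\end{document}
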